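\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Cob}{\mathrm{Cob}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\lx}{/\!/}
\newcommand{\one}{\underline{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
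\numberwithin{equation}{section}

\title{Collars, Boundary Conditions and Anomalous Topological Quantum Field Theories in Every Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare boundary conditions for an $(n+1)$-dimensional topological quantum field theory (TQFT), extended down to any codimension, with $n$-dimensional theories relative to it. We identify the category of cobordisms with constrained boundary with a lax fibre of the inclusion of $n$-dimensional into $(n+1)$-dimensional cobordisms. We deduce that, in the closed sector, boundary conditions are equivalent to relative theories and domain walls to lax natural transformations. This holds for every target and tangential structure, and needs neither invertibility nor the cobordism hypothesis. For an invertible theory we also classify the boundary conditions which include the open sector: they are the anomalous theories extended one codimension further over the manifolds that bound. Such an extension exists for all anomalous theories and all targets only in the fully extended case.
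\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

There are two ways of coupling an $(n+1)$-dimensional TQFT $Z$ to a theory of one dimension less. The geometric way is to extend $Z$ to cobordisms part of whose boundary is \emph{constrained}, that is, never used for gluing. Such an extension is a \emph{boundary condition}. The categorical way, proposed in \cite{ST,FT} and made precise in \cite{JFS}, is to give a lax transformation from the trivial theory to the $n$-dimensional truncation of $Z$. This is a \emph{relative} theory, and it is called \emph{anomalous} when $Z$ is invertible. The guiding example is Reshetikhin--Turaev theory on the boundary of Crane--Yetter theory \cite{Wal,Hai}.

Fiorenza and Valentino \cite{FV} obtained an anomalous theory from a boundary condition by taking products with an interval that has one constrained end. Their main theorem is a converse, for $Z$ invertible and fully extended, under the cobordism hypothesis with singularities \cite[\S4.3]{Lur}. They expected the converse to fail for theories that are not fully extended.

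Two recent works go further. Stewart \cite{Ste} removes invertibility, and treats domain walls and defects of higher codimension. His theories are fully extended, and his comparison again assumes the cobordism hypothesis with singularities. He conjectures the comparison as a geometric statement, explains why it should follow from the uniqueness of collars, and reports that a proof along these lines is in progress. Masuda \cite{Mas} proves a universal property of the same kind for categorical spectra which are defined formally, as extensions. The problem of comparing these with cobordism categories built from manifolds is raised in the introduction of \cite{Ste}.

Here we carry out this comparison for boundaries and domain walls, in every dimension and codimension (Theorem \ref{thm.fibre}). Let $Z$ be extended down to codimension $k+1$, where $0\leq k\leq n$. The outcome depends on whether the \emph{objects} of the cobordism category may have constrained boundary. If they may not, one speaks of the \emph{closed sector}; for $k=n$ this is no restriction.

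In the closed sector, boundary conditions for $Z$ are equivalent to theories relative to $Z$ (Theorem \ref{thm.closed}). Likewise, domain walls are equivalent to lax transformations between truncations (Theorem \ref{thm.walls}). No hypothesis is made on $k$, on the bulk theories, on the target or on the tangential structure, and the cobordism hypothesis is not used. For $k=n$ this shows that the ordinary cobordism hypothesis implies the one for framed domain walls, for the geometrically defined cobordism category.

For invertible $Z$ we also classify the boundary conditions of \cite{FV} in full, open sector included. They are exactly the anomalous theories which extend one codimension further, over those $(n-k-1)$-manifolds that bound (Theorem \ref{thm.open}). This identifies the information that an anomalous theory lacks. It also confirms the expectation of \cite{FV} for every $k<n$, if the target is allowed to vary (Proposition \ref{prop.sharp}).

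The starting point of the proofs is that passing to the constrained boundary is a fibration, whose distinguished lifts are collars. For $(\infty,1)$-categories this is known: see \cite[\S3.3]{Lur} and \cite{HN}, as well as Steimle's proof \cite{Stm} of Genauer's fibre sequence \cite{Gen}. We prove it in all categorical degrees at once, and we show that a suitable enlargement of this fibration is representable. The Yoneda lemma then supplies the coherence data for the product with an interval, so that we never have to write them down.

The paper proceeds as follows. Section \ref{sec.prelim} collects what we need about fibrations and lax cones. Section \ref{sec.cob} fixes the cobordism categories, and Section \ref{sec.defs} the notions to be compared. Section \ref{sec.collars} contains the geometry. Section \ref{sec.closed} treats the closed sector and fully extended theories, and Section \ref{sec.open} treats invertible theories and gives examples.

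We should say what is taken from the literature. We use the standard properties of the Segal space model of cobordisms, listed in Section \ref{sec.cob}. We use the Yoneda lemma and the Grothendieck construction for higher categories, stated as Theorem \ref{thm.yoneda}. Finally we use Masuda's computation of directed pushouts, stated as Theorem \ref{thm.masuda}. The ordinary cobordism hypothesis appears only as an explicit assumption in the second half of Corollary \ref{cor.full}.

\section{Preliminary notions on fibrations and lax cones}\label{sec.prelim}

A \emph{category} is an $(\infty,N)$-category for some finite $N$, \emph{monoidal} means symmetric monoidal, and all limits and colimits are homotopy invariant. We write $\cC(x,y)$ for morphism categories, $\Omega\cC=\cC(1,1)$, and $\rB\cC$ for the delooping. The groupoid obtained by inverting all cells is $|\cC|$.

An $r$-fold Segal space $\cX$ has a completion $\widehat{\cX}$, which is a category. Completion preserves finite products, every object of $\widehat\cX$ is equivalent to one of $\cX$, and $\widehat\cX(x,y)$ is the completion of $\cX(x,y)$; see \cite{GHa,Hau}.

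\subsection{Fibrations}
For $j\geq1$, the \emph{foot} of a $j$-cell is its source if $j$ is odd and its target if $j$ is even. The other end is its \emph{head}.

\begin{definition}
Let $p\colon\cS\to\cB$ be a functor, or a map of $r$-fold Segal spaces. A $1$-cell $c\colon x\to y$ is \emph{cocartesian} if for every $z$ the map
\begin{equation}\label{eq.cocart}
\cS(y,z)\longrightarrow \cS(x,z)\times_{\cB(px,pz)}\cB(py,pz)
\end{equation}
is an equivalence (levelwise, in the case of Segal spaces). \emph{Cartesian} $1$-cells are defined dually. A $j$-cell is \emph{marked} if, as a $1$-cell of an iterated morphism category, it is cocartesian for $j$ odd and cartesian for $j$ even.

A functor $p$ is a \emph{cocartesian fibration} if marked cells are closed under all compositions and, for every cell $x$ of $\cS$, every cell of $\cB$ with foot $px$ has a marked lift with foot $x$. A \emph{map of fibrations} is required to preserve marked cells. Exchanging the two parities defines \emph{cartesian fibrations}.
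\end{definition}

Let $\cC^\downarrow$ be the lax arrow category of \cite{JFS}. A monoidal lax transformation $\eta\colon F\Rightarrow G$ between monoidal functors $\cA\to\cC$ is a monoidal functor $\cA\to\cC^\downarrow$ lifting $(F,G)$. Its \emph{component} at a $j$-cell is a $(j+1)$-cell. At $f\colon x\to y$ this has the form $G(f)\eta(x)\Rightarrow\eta(y)F(f)$. With this convention, transformations from the trivial functor $\one$ to itself are functors to $\Omega\cC$. A lax transformation all of whose components are invertible is a natural equivalence.

Fixing the source or the target in $\cC^\downarrow$ gives the lax slices $\cC_{c\lx}$ and $\cC_{\lx c}$. The next statements are due to Loubaton \cite[Chapters 2--4]{Lou}; see also \cite{Nui,GH1,GH2}.

\begin{theorem}\label{thm.yoneda}
Let $b$ be an object of a category $\cB$.
\begin{enumerate}
\item The projection $\cB_{b\lx}\to\cB$ is a cocartesian fibration, naturally in $(\cB,b)$, with fibre $\cB(b,x)$ over $x$. Let $\cS\to\cB$ be a cocartesian fibration and $\cX$ a category. Restriction to $\cX\times\{\id_b\}$ identifies maps of fibrations $\cX\times\cB_{b\lx}\to\cS$ over $\cB$ with functors $\cX\to\cS_b$.
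\item For $\beta\colon b\to x$ and $\beta'\colon b\to x'$ one has
\[
\cB_{b\lx}(\beta,\beta')\simeq\cB(x,x')\times_{\cB(b,x')}\cB(b,x')_{\lx\beta'}.
\]
When $\beta=\id_b$, the object $\id_{\beta'}$ on the right is the marked arrow $\id_b\to\beta'$.
\item Cocartesian fibrations over $\cB$ admit colimits, and these are preserved by passing to total categories and to fibres. A map of fibrations over $\cB$ is an equivalence if it is one on every fibre.
\end{enumerate}
The dual statements hold for $\cB_{\lx b}$ and cartesian fibrations.
\end{theorem}

Our fibrations arise as Segal spaces which need not be complete, because of $h$-cobordisms. We therefore need the following

\begin{lemma}\label{lem.completion}
Let $p\colon\cS\to\cB$ be a map of $r$-fold Segal spaces. Suppose given a class of marked cells, called good, which is closed under composition. Suppose that every cell of $\cB$ with foot $px$ has a good lift with foot $x$. Then completion preserves pullbacks along $p$, and $\widehat p$ is a cocartesian fibration whose marked cells are those equivalent to good ones. The dual statement also holds.
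\end{lemma}

\begin{proof}
We prove both versions by induction on $r$, the case $r=0$ being trivial. The inductive hypothesis applies to $\cS(x,z)\to\cB(px,pz)$. Hence completion preserves the pullback in \eqref{eq.cocart}, and good $1$-cells remain cocartesian.

For any $\cB'\to\cB$, consider the functor from the completion of $\cS\times_\cB\cB'$ to $\widehat\cS\times_{\widehat\cB}\widehat{\cB'}$. It is fully faithful by induction. An object of its target is represented by $x\in\cS$, $b'\in\cB'$ and a $1$-cell of $\cB$ from $px$ to the image of $b'$ which is invertible in $\widehat\cB$. A good lift of this cell is cocartesian over an equivalence, so it is an equivalence in $\widehat\cS$. Its head lies over the image of $b'$. This proves essential surjectivity.

Every cell of $\widehat\cB$ is equivalent to a cell of $\cB$, so $\widehat p$ has all marked lifts. Since these are unique, every marked cell is equivalent to a good one. Composites of cocartesian $1$-cells are cocartesian. The functor $\widehat\cS(x,y)\times\widehat\cS(y,z)\to\widehat\cS(x,z)$ preserves marked cells because it is the completion of a map preserving good cells. The remaining compositions are covered by induction.
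\end{proof}

\subsection{Lax cones}
For a monoidal functor $f\colon\cA\to\cB$ put
\begin{equation}
K(f)=\rB\cA\times_{\rB\cB}(\rB\cB)_{*\lx},\qquad
\overline K(f)=\rB\cA\times_{\rB\cB}(\rB\cB)_{\lx *}.
\end{equation}
These are monoidal categories over $\rB\cA$, both with fibre $\cB$. Masuda shows that directed pushouts of categorical spectra are also weighted limits, and in particular that the lax cofibre of a map is the lax fibre of its suspension \cite[Theorems B and C]{Mas}. For connective categorical spectra, which are the same as monoidal categories, his result reads as follows.

\begin{theorem}[Masuda]\label{thm.masuda}
Let $\cB_0\xleftarrow{f_0}\cA\xrightarrow{f_1}\cB_1$ be monoidal functors, and let $i_0,i_1$ be the inclusions of $\cB_0,\cB_1$ in $\overline K(f_0)\times_{\rB\cA}K(f_1)$. There is a monoidal lax transformation $\kappa\colon i_0f_0\Rightarrow i_1f_1$, natural in the span, with the following universal property. Composition with $(i_0,i_1,\kappa)$ identifies monoidal functors
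\[
\overline K(f_0)\times_{\rB\cA}K(f_1)\longrightarrow\cC
\]
with triples of monoidal functors $Z_0\colon\cB_0\to\cC$, $Z_1\colon\cB_1\to\cC$ and a monoidal lax transformation $Z_0f_0\Rightarrow Z_1f_1$. In particular, taking $\cB_0=*$, monoidal functors $K(f)\to\cC$ are pairs $(Z,\one\Rightarrow Zf)$.
\end{theorem}

\begin{lemma}\label{lem.components}
In $K(f)$, the component of $\kappa$ at a $j$-cell $N$ of $\cA$ is a marked lift of $N$, regarded as a $(j+1)$-cell of $\rB\cA$. The same holds in $\overline K(f)$. Hence, by naturality, the components in $\overline K(f_0)\times_{\rB\cA}K(f_1)$ are pairs of marked cells.
\end{lemma}

\begin{proof}
By naturality we may assume that $f$ is the identity of the free monoidal category $\cA$ on the $j$-globe $D_j$, and that $N$ is the generating cell. Let $y$ be the target object of $D_j$. By Theorem \ref{thm.yoneda}(2), $\kappa(N)$ is a $j$-cell of
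\[
K(f)(1,y)\simeq\cA_{\lx y}=(D_j)_{\lx y}.
\]
For $j=0$ this is a point, and we are done. For $j\geq1$ the same formula shows inductively that the slices of $D_j$ over its target and under its source each have exactly one non-invertible $j$-cell. A marked lift of $N$ is not invertible. Nor is $\kappa(N)$: by universality it maps to $N$ under the functor $K(f)\to\rB\cA$ which classifies the transformation $\one\Rightarrow\one$ given by $\id_\cA$. So the two cells agree.
\end{proof}

\section{Cobordism categories with constrained boundaries}\label{sec.cob}

A $d$-dimensional tangential structure $\theta$ is a vector bundle $\gamma$ of rank $d$ over a non-empty space. A $\theta$-structure on a $d$-manifold $W$ is a bundle map $TW\to\gamma$ which is an isomorphism on fibres. This includes $G$-framings for any $G\to O(d)$.

We use the model of \cite[\S2.2]{Lur} and \cite{CS}. For $0\leq r\leq d+1$, an $(m_1,\dots,m_r)$-simplex of $\Cob_r(d)$ consists of
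\begin{itemize}
\item[-] \emph{cut values} $a^i_0\leq\dots\leq a^i_{m_i}$, for $1\leq i\leq r$;
\item[-] a $d$-manifold $W$ with $\theta$-structure and a proper map $t=(t_1,\dots,t_r)$ to a neighbourhood of the box $\prod_i[a^i_0,a^i_{m_i}]$, taken as a germ around the box.
\end{itemize}
One requires that $(t_i,\dots,t_r)$ be a submersion wherever $t_i$ equals one of the $a^i_l$. The spaces of simplices are formed from smooth families of such manifolds, embedded in $\R^r\times\R^\infty$. Disjoint union makes $\Cob_r(d)$ a monoidal $r$-fold Segal space, and we use the same symbol for its completion. It is the category $\Cob^\infty_r(d)$ of \cite{FV}. In particular $\Cob_d(d)=\mathrm{Bord}(d)$, and $\Cob_{d+1}(d)$ is its delooping.

Up to contractible choice, a $j$-cell is a compact manifold with corners of dimension $d-r+j$, namely the preimage of the box. Its faces are its source, its target, and the \emph{side faces} on which some $t_i$ with $i<j$ is a cut value. The side faces may be taken to be products. By an \emph{external collar} on a manifold $F$ we mean a manifold which, after rounding corners, is $F\times[0,1]$, with $F=F\times\{0\}$. We use three standard facts.

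\begin{itemize}
\item[(C1)] Composition is gluing. The space of $j$-cells with prescribed faces, $j\leq r$, is the moduli space $\cM(P)$ of compact manifolds with $\theta$-structure bounding the union $P$ of these faces.
\item[(C2)] Attaching an external collar to a part of $P$ induces an equivalence $\cM(P)\to\cM(P')$, whatever $\theta$-structure the collar carries. Indeed, after rounding corners this is the gluing of a cylinder, which is an invertible cobordism.
\item[(C3)] Objects have duals if $r\geq1$, and $1$-cells have both adjoints if $r\geq2$.
\end{itemize}

One may also allow $W$ to have a boundary, imposing the submersion condition on both $W$ and $\partial W$. A cell then has one more face, its \emph{constrained face}, which lies in $\partial W$. The proofs of the Segal conditions and of (C1) rest on Ehresmann's theorem and on the contractibility of spaces of embeddings and collars, and are unchanged. The constrained face now counts among the prescribed faces.

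From now on fix $0\leq k\leq n$. Fix an $(n+1)$-dimensional structure $\theta$, an $n$-dimensional structure $\theta'$, and a bundle map $u\colon\gamma'\oplus\R\to\gamma$ which is an isomorphism on fibres. Put
\begin{equation}
\cA=\Cob_k(n),\qquad \cB=\Cob_{k+1}(n+1),\qquad
\cA^+=\Cob_{k+1}(n),\qquad \cB^+=\Cob_{k+2}(n+1),
\end{equation}
where $n$-manifolds carry $\theta'$-structures and $(n+1)$-manifolds carry $\theta$-structures. The assignment $W\mapsto W\times\R$ defines monoidal functors $\iota\colon\cA\to\cB$ and $\iota\colon\cA^+\to\cB^+$. They turn diffeomorphisms into mapping cylinders.

\begin{definition}\label{def.E}
The category $\cE=\Cob^\partial_{k+1}(n+1)$ is defined like $\cB$, using manifolds $W$ with boundary. The boundary carries a $\theta'$-structure which induces the $\theta$-structure of $W$ along $\partial W$ through $u$. Here the summand $\R$ is spanned by $(-1)^k\nu$, for an inward pointing field $\nu$. The \emph{closed sector} $\cE_{\mathrm{cl}}\subset\cE$ is the full subcategory on the objects with empty boundary.
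\end{definition}

\begin{remark}
The basic case is that of the structure $\theta'$ induced by $\theta$, for which $\gamma'$ is the complement of the tautological line over the sphere bundle of $\gamma$. For instance, both structures may be orientations. The boundary then carries no extra data, and the sign $(-1)^k$ is immaterial. Taking $(n+1)$-framings and $n$-framings gives instead the one-sided framed boundaries of \cite[\S4.3]{Lur}. If $k=n$, objects are $0$-manifolds and $\cE_{\mathrm{cl}}=\cE$.
\end{remark}

For domain walls we fix two bulk structures $\theta_0,\theta_1$, with maps $u_0,u_1$ from $\gamma'\oplus\R$. They give functors $\iota_0\colon\cA\to\cB_0$ and $\iota_1\colon\cA\to\cB_1$. The category $\cD$ is defined using manifolds $W=W_0\cup W_1$ divided by a hypersurface, the \emph{wall}, which also satisfies the submersion condition. Each $W_i$ has a $\theta_i$-structure. The wall has a $\theta'$-structure inducing both, as in Definition \ref{def.E}, with $\nu$ pointing into $W_1$. The closed sector $\cD_{\mathrm{cl}}$ is the full subcategory on the objects with empty wall. Again $\cD_{\mathrm{cl}}=\cD$ if $k=n$.

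\section{Anomalies, boundary conditions and domain walls}\label{sec.defs}

Let $\cC$ be any monoidal category. An $(n+1)$-dimensional TQFT extended down to codimension $k+1$ is a monoidal functor $Z\colon\cB\to\cC$, and its \emph{truncation} is $Z\iota$. It is \emph{invertible} if it factors through the Picard groupoid of $\cC$. The theories of moduli level $m$ in \cite{FV} are those with $\cC=(k+1+m)\text{-}\mathrm{Vect}$.

\begin{definition}
A \emph{theory relative to $Z$} is a monoidal lax transformation $\one\Rightarrow Z\iota$. If $Z$ is invertible, it is called an \emph{anomalous TQFT} with anomaly $Z\iota$.
\end{definition}

\begin{definition}
A \emph{boundary condition} for $Z$ is a monoidal extension of $Z$ along $\cB\to\cE$. A \emph{closed sector boundary condition} is a monoidal extension along $\cB\to\cE_{\mathrm{cl}}$. A \emph{closed sector domain wall} between $Z_0\colon\cB_0\to\cC$ and $Z_1\colon\cB_1\to\cC$ is a common monoidal extension to $\cD_{\mathrm{cl}}$.
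\end{definition}

Each of these notions forms a space, a fibre of a map between spaces of monoidal functors. Both kinds of boundary condition appear in \cite[\S7]{FV}.

\section{Collars and the boundary fibration}\label{sec.collars}

The functor $\cE\to\cA^+$ which takes the constrained boundary will turn out to be pulled back from a representable fibration over $\cB^+$. We first construct that fibration, for arbitrary $d$, $\theta$ and $1\leq r\leq d+1$.

\subsection{Collars}
Put $\varepsilon_j=(-1)^{j+1}$. A \emph{$j$-field} is a vector field $v$ with $\varepsilon_j\,dt_j(v)>0$ which points strictly inwards along the constrained boundary. Such fields form a convex set and can be patched by partitions of unity. They exist wherever $t_j$ is a submersion on both the manifold and its constrained boundary.

\begin{definition}
The simplices of $\cS_r(d)$ are defined like those of $\Cob_r(d+1)$, using $(d+1)$-manifolds $W$ with boundary. In place of a tangential structure, $W$ carries a fibrewise surjective bundle map $\ell\colon TW\to\gamma$ whose kernel is spanned by an $r$-field. This kernel is transverse to $\partial W$, so $\ell$ restricts to a $\theta$-structure there. We obtain a map
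\[
p\colon\cS_r(d)\longrightarrow\Cob_r(d),\qquad W\longmapsto\partial W.
\]
A $j$-cell of $\cS_r(d)$ is a \emph{collar} if it can be deformed to one admitting a $j$-field. Thus every $r$-cell is a collar.
\end{definition}

If some $m_i$ is zero, then $t_r$ is a submersion on $W$ and $\partial W$ near the box. The kernel of $\ell$ is then a contractible choice, and $\ell$ amounts to a $\theta$-structure on a level set of $t_r$. Since $\ell$ is moreover a local datum, $\cS_r(d)$ is a monoidal $r$-fold Segal space, and (C1) describes its $j$-cells for $j<r$. In this subsection and the next we write $\cS$ for $\cS_r(d)$.

\begin{lemma}\label{lem.collars}
Let $1\leq j\leq r$.
\begin{itemize}
\item[a)] Let $x$ be a $(j-1)$-cell of $\cS$, and $\beta$ a $j$-cell of $\Cob_r(d)$ with foot $px$. There is a collar over $\beta$ with foot $x$. Every such collar is an external collar both on $x\cup\beta$ and on its head, and it identifies its head with $x\cup\beta$. If $j=r$, the space of such collars is contractible.
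\item[b)] Composites and disjoint unions of collars are collars.
\item[c)] Collars are marked.
\end{itemize}
\end{lemma}

\begin{proof}
We take $j$ odd. For $j$ even one reverses $t_j$.

a) Let $X$ be such a collar, with cut values $0$ and $1$ for $t_j$ and with a $j$-field $v$. By convexity we may deform $v$ to be tangent to the side faces, and we rescale it so that $dt_j(v)=1$. As $v$ points inwards along $\beta$, every trajectory ends on the head and begins at exactly one point of $x\cup\beta$. The flow therefore identifies the head with $x\cup\beta$, smoothing the corner, and it gives
\begin{equation}\label{eq.flow}
X\cong\{(q,s)\in(x\cup\beta)\times[0,1] : s\geq t_j(q)\},\qquad t_j=s,\quad v=\partial_s .
\end{equation}
This is an external collar on either of its two ends.

Conversely, given $x$ and $\beta$, use \eqref{eq.flow} as a definition. In more detail, $x$ is given as a germ around $t_j=0$, and this germ carries a $j$-field, which is prescribed if $j=r$. We glue the forward flow-out of the germ to $\beta\times[0,\infty)$ along the flow-out of their common part, and cut at $t_j=1$. Near the side faces all cells may be taken to be products.

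It remains to extend three things from $x\cup\beta$ and from a neighbourhood of the side faces: the functions $t_i$ with $i<j$, the embedding in $\R^\infty$, and $\ell$. The first two are contractible choices. So is the third, because $X$ deformation retracts onto the part where $\ell$ is given. This proves existence. For $j=r$ the field is part of the data, and \eqref{eq.flow} recovers $(X,t_r,v)$ from $(x,\beta)$ up to unique isomorphism, also in families. The space of lifts is then the space of the remaining choices, which is contractible.

b) The existence of a $j$-field is a local condition, and it holds on cylinders.

c) Regard a collar $c\colon x\to y$ as a $1$-cell of an iterated morphism space $\cH$ of $\cS$. Let $\cH'$ be the corresponding morphism space of $\Cob_r(d)$. If $j=r$, then a) says that $\cH\to\cH'$ is a left fibration of Segal spaces, in which every arrow is cocartesian. Let $j<r$. We show by induction on $i$ that
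\[
\Psi\colon\cH(y,z)\longrightarrow\cH(x,z)\times_{\cH'(px,pz)}\cH'(py,pz)
\]
is an equivalence on spaces of $i$-cells. These are $(i+j)$-cells of $\cS$.

Suppose that $i+j<r$. On either side, send an $i$-cell to its source and target together with its image in $\cH'(py,pz)$. By induction $\Psi$ is an equivalence on these data. By (C1) the fibres over them are moduli spaces, on which $\Psi$ attaches $c\times[0,1]^i$ along the face $y\times[0,1]^i$. By a) this is an external collar, so (C2) applies.

Suppose that $i+j=r$. By a), an $i$-cell on either side amounts to its foot together with its image in $\cH'(py,pz)$. So the claim follows from the one for $i-1$.
\end{proof}

By Lemma \ref{lem.completion}, the completion of $p$ is a cocartesian fibration. Its marked cells are the collars, up to equivalence.

\subsection{Representability}
Call a cell $e$ of $\cS$ a \emph{strip} if it is an external collar on its constrained face $pe$. The empty object is a strip.

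\begin{lemma}\label{lem.strips}
Let $j<r$. Let the $j$-cell $e$ be a strip, regarded as an object of an iterated morphism space $\cH$ lying over $\cH'$.
\begin{itemize}
\item[a)] Every collar with foot $e$ is a strip.
\item[b)] Let $N$ be an object of $\cH'$. The map $\beta\mapsto e\cup\beta$, which takes $\beta$ to the head of a collar over it with foot $e$, is an equivalence from the space of $(j+1)$-cells with foot $pe$ and head $N$ to the space of objects of $\cH$ over $N$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $c$ be a collar over $\beta$ with foot $e$. It is an external collar on $e\cup\beta$. In turn, $e\cup\beta$ is obtained from $\beta$ by attaching an external collar along $pe\subset\partial\beta$. Hence $c$ is an external collar on $\beta$, which is a).

By (C1) both spaces in b) are moduli spaces. The map attaches the external collar $e$, so on underlying manifolds it is an equivalence by (C2). The tangential structures are transported through $c$. Now $c$ deformation retracts onto the union of its faces other than the head and, by a), also onto the union of its faces other than $\beta$. Therefore structures on $\beta$ and on the head, with the prescribed boundary values, are both equivalent to structures on $c$.
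\end{proof}

\begin{proposition}\label{prop.slice}
The map of fibrations $\Phi\colon\Cob_r(d)_{\emptyset\lx}\to\cS_r(d)$ determined by the empty object is a monoidal equivalence over $\Cob_r(d)$.
\end{proposition}

\begin{proof}
We work with completions, which commute with taking fibres by Lemma \ref{lem.completion}. Let $e$, $\cH$ and $\cH'$ be as in Lemma \ref{lem.strips}. By Theorem \ref{thm.yoneda}(1), $e$ determines a map of fibrations $\Phi_e$ to $\cH$. Its source is $\cH'_{pe\lx}$ if $j$ is even and $\cH'_{\lx pe}$ if $j$ is odd. We prove that $\Phi_e$ is an equivalence by descending induction on $j$. The case $j=0$, $e=\emptyset$ gives $\Phi$. We write the argument for $j$ even, the other case being dual.

If $j=r-1$, the fibres are spaces. On them $\Phi_e$ is the map of Lemma \ref{lem.strips}b), so it is an equivalence.

Let $j<r-1$. The same lemma shows that $\Phi_e$ is essentially surjective. Let $\beta'\colon pe\to N'$, and let $c\colon e\to y$ be a collar over it. Since $\Phi_e$ preserves marked cells, it takes the marked arrow $\id\to\beta'$ to $c$. By Theorem \ref{thm.yoneda}(2), its effect on morphisms from $\id$ to $\beta'$ is a map of cartesian fibrations
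\[
\cH'(pe,N')_{\lx\beta'}\longrightarrow\cH(e,y),\qquad \id_{\beta'}\longmapsto c .
\]
This map is $\Phi_c$. It is an equivalence by induction, because $c$ is a strip.

Now let $\beta\colon pe\to N$ be any object of the slice. The arrow $\id\to\beta$ and its image are cocartesian. By \eqref{eq.cocart}, the effect of $\Phi_e$ on morphisms from $\beta$ to $\beta'$ is the pullback of $\Phi_c$ along $\cH'(N,N')\to\cH'(pe,N')$. Hence $\Phi_e$ is fully faithful.

It remains to see that $\Phi$ is monoidal. By Theorem \ref{thm.yoneda}(1), forming the slice is left adjoint to the functor which sends a pointed cocartesian fibration to its pointed base, and $\Phi$ is the counit. Both functors preserve finite products. By Lemma \ref{lem.collars}b), $p$ is a commutative monoid in pointed fibrations. So $\Phi$ is a map of commutative monoids.
\end{proof}

\subsection{Constrained cobordisms as a lax fibre}
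We now return to the categories of Section \ref{sec.cob}.

\begin{theorem}\label{thm.fibre}
There is a monoidal equivalence over $\cA^+$
\begin{equation}\label{eq.fibre}
\cA^+\times_{\cB^+}\cB^+_{\emptyset\lx}\ \simeq\ \cE .
\end{equation}
Let $g\colon\Omega\cB^+\to\cB$ be the equivalence it induces on the fibres over $\emptyset$. Then there is a monoidal equivalence $\alpha\colon\Omega\cA^+\to\cA$, independent of $\theta$ and $u$, such that $g\circ\Omega\iota\simeq\iota\circ\alpha$.
\end{theorem}

\begin{proof}
Put $r=k+2$, and consider the pullback of Segal spaces $\cA^+\times_{\cB^+}\cS_r(n+1)$. The space $\cA^+$ is constant in the $r$-th direction. By Lemma \ref{lem.collars}a) for $j=r$, so is the pullback. At $m_r=0$ it consists of germs $X\times\R$, with a $\theta'$-structure on $\partial X$, and $\ell$ restricts to a $\theta$-structure on $X$.

Along the boundary the kernel of $\ell$ is spanned by $\nu+\varepsilon_r\partial_r$, with $\nu$ tangent to $X$ and pointing inwards. Thus $\ell(\partial_r)=(-1)^k\ell(\nu)$, which is the condition in Definition \ref{def.E}. The rest of the kernel is a convex choice. So the pullback is $\cE$. It remains a pullback after completion by Lemma \ref{lem.completion}, and Proposition \ref{prop.slice} gives \eqref{eq.fibre}.

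Next apply Proposition \ref{prop.slice} to $\cS_{k+1}(n)\to\cA^+$, formed with $\theta'$. The fibre over $\emptyset$ consists of manifolds without boundary on which $t_{k+1}$ is a submersion, so it is $\cA$. Let $\alpha$ be the restriction of $\Phi$ to this fibre.

To compare $\alpha$ with $g$ we lift $\iota$ to a map of fibrations. Let $(W,\ell')$ be a simplex of $\cS_{k+1}(n)$, and let $\xi$ be a $(k+1)$-field spanning $\ker\ell'$. Choose a $1$-form $\omega$ on $W$ which vanishes on $T\partial W$ and satisfies $\varepsilon_{k+1}\omega(\xi)>0$. These forms make up a non-empty convex set, so we may add $\omega$ to the data of $\cS_{k+1}(n)$. On $W\times\R$ put
\[
\ell(v+s\,\partial_r)=u\bigl(\ell'(v),\,s+\omega(v)\bigr).
\]
The kernel is spanned by the $r$-field $\xi-\omega(\xi)\partial_r$, and the boundary is $\iota(\partial W)$. We obtain a monoidal map $\cS_{k+1}(n)\to\cS_r(n+1)$ over $\iota$ which preserves collars. When $\partial W=\emptyset$ we may take $\omega=dt_{k+1}$, so on the fibres over $\emptyset$ this map is $\iota\colon\cA\to\cB$. Naturality of the counit $\Phi$ gives $g\circ\Omega\iota\simeq\iota\circ\alpha$.
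\end{proof}

By Lemma \ref{lem.collars}a), $g$ and $\alpha$ preserve underlying manifolds.

\begin{remark}\label{rem.dual}
Replacing every $\varepsilon_j$ by $-\varepsilon_j$ exchanges feet and heads throughout this section. We obtain a cartesian fibration $\overline\cS_r(d)\simeq\Cob_r(d)_{\lx\emptyset}$. We also obtain an equivalence $\cA^+\times_{\cB^+}\cB^+_{\lx\emptyset}\simeq\overline\cE$, where $\overline\cE$ is defined with the opposite normal, and equivalences $\overline g$, $\overline\alpha$ with $\overline g\circ\Omega\iota\simeq\iota\circ\overline\alpha$.
\end{remark}

\section{From relative TQFTs to boundary conditions}\label{sec.closed}

\subsection{The closed sector}
We can now prove the comparison, with no hypothesis on the bulk theory.

\begin{theorem}\label{thm.closed}
Let $0\leq k\leq n$, let $\cC$ be a monoidal category, and let $Z\colon\Cob_{k+1}(n+1)\to\cC$ be any TQFT. There is an equivalence of spaces, natural in $(\cC,Z)$,
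\[
\{\text{closed sector boundary conditions for }Z\}\ \simeq\ \{\text{theories relative to }Z\}.
\]
It takes $\widetilde Z$ to a transformation whose component at a cell $N$ is $\widetilde Z(N\times[0,1])$, where $N\times\{0\}$ is constrained.
\end{theorem}

\begin{proof}
The full subcategories of $\cA^+$ and $\cB^+$ on the empty object are $\rB\Omega\cA^+$ and $\rB\Omega\cB^+$. By Theorem \ref{thm.yoneda}(2), slices commute with restriction to full subcategories. So \eqref{eq.fibre} restricts to an equivalence $K(\Omega\iota)\simeq\cE_{\mathrm{cl}}$. The pair $(\alpha,g)$ identifies $\Omega\iota$ with $\iota\colon\cA\to\cB$. Hence $\cE_{\mathrm{cl}}\simeq K(\iota)$ as monoidal categories under $\cB$, and the equivalence follows from Theorem \ref{thm.masuda}.

By Lemma \ref{lem.components}, the component $\kappa(N)$ is a collar with constrained face $N$. As for any lax transformation out of $\one$, its foot is the unit if $N$ is an object, and otherwise is the component at one end of $N$. By induction and Lemma \ref{lem.strips}a), $\kappa(N)$ is a strip, that is, it is $N\times[0,1]$.
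\end{proof}

Thus the dimensional reduction of \cite[\S8]{FV} is an equivalence on the closed sector.

\subsection{Domain walls}
A manifold with a wall is a pair of manifolds with the same boundary. We use Theorem \ref{thm.fibre} on one side of the wall and its dual on the other.

\begin{theorem}\label{thm.walls}
Let $0\leq k\leq n$, and let $Z_0\colon\cB_0\to\cC$ and $Z_1\colon\cB_1\to\cC$ be any TQFTs. The space of closed sector domain walls between $Z_0$ and $Z_1$ is naturally equivalent to the space of monoidal lax transformations $Z_0\iota_0\Rightarrow Z_1\iota_1$.
\end{theorem}

\begin{proof}
By the uniqueness of collars, cutting along the wall is a levelwise equivalence $\cD\to\overline\cE_0\times_{\cA^+}\cE_1$. Completion preserves this pullback by Lemma \ref{lem.completion}. Restricting Theorem \ref{thm.fibre} and Remark \ref{rem.dual} to $\rB\Omega\cA^+$ gives
\[
\cD_{\mathrm{cl}}\simeq\overline K(\iota_0\overline\alpha)\times_{\rB\Omega\cA^+}K(\iota_1\alpha).
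\]
By Theorem \ref{thm.masuda}, domain walls are therefore transformations $Z_0\iota_0\overline\alpha\Rightarrow Z_1\iota_1\alpha$. Since $\alpha$ is an equivalence, it suffices to prove that $\overline\alpha\simeq\alpha$.

Consider $\overline\cS_{k+1}(n)\times_{\cA^+}\cS_{k+1}(n)$. By Proposition \ref{prop.slice} and its dual, its restriction to $\rB\Omega\cA^+$ is $\overline K(\overline\alpha)\times_{\rB\Omega\cA^+}K(\alpha)$. By gluing, it is also equivalent to the category of manifolds $W_0\cup W_1$ with a wall and a fibrewise surjection $T(W_0\cup W_1)\to\gamma'$ of the following kind. Its kernel is spanned by a field $\xi$ which satisfies $\varepsilon_{k+1}dt_{k+1}(\xi)>0$ and crosses the wall from $W_0$ to $W_1$. Forgetting the wall gives a monoidal functor to the fibre $\cA$ of $\cS_{k+1}(n)$. This functor is the identity on both copies of $\cA$.

By Theorem \ref{thm.masuda} it yields a monoidal lax transformation $\overline\alpha\Rightarrow\alpha$. By Lemma \ref{lem.components}, each component is the union of a collar of $\overline\cS_{k+1}(n)$ and a collar of $\cS_{k+1}(n)$ along their common constrained face. Let $\overline v$ and $v$ be their fields. Flowing along $-\overline v$ and then along $v$ identifies this union with a cylinder. So all components are invertible, and $\overline\alpha\simeq\alpha$.
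\end{proof}

As in Theorem \ref{thm.closed}, the component at $N$ of the universal transformation is a union of two strips. It is the product of $N$ with an interval containing one wall point.

\begin{remark}\label{rem.oplax}
Reflecting the coordinates $t_2,t_4,\dots$ identifies each of $\cA$, $\cB$, $\cE$, $\cD$ with the category obtained by reversing its even-dimensional cells. Under this identification, $\iota$ changes by the sign $(-1)^k$ on the summand $\R$. Reversing even cells exchanges lax and oplax transformations. So Theorems \ref{thm.closed} and \ref{thm.walls} also hold for oplax transformations, with $\nu$ in place of $(-1)^k\nu$ in Definition \ref{def.E}. The oplax convention is the one preferred in \cite{Ste,Hai}.
\end{remark}

\subsection{Fully extended TQFTs}
When $k=n$ there is no open sector, and we obtain the following

\begin{corollary}\label{cor.full}
For arbitrary fully extended TQFTs, boundary conditions are equivalent to relative theories, and domain walls to monoidal lax transformations between the truncations.

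Assume moreover the ordinary cobordism hypothesis, and let $\cC$ be a monoidal $(\infty,n+1)$-category with duals. Then framed domain walls between $Z_0$ and $Z_1$ are equivalent to $1$-morphisms $Z_0(\mathrm{pt}^+)\to Z_1(\mathrm{pt}^+)$, and framed boundary conditions for $Z$ to $1$-morphisms $1\to Z(\mathrm{pt}^+)$.
\end{corollary}

\begin{proof}
The first statement is the case $k=n$ of Theorems \ref{thm.closed} and \ref{thm.walls}. For the second, let $\theta'$ be the structure of $n$-framings. The cobordism hypothesis identifies monoidal functors $\cA\to\cC^\downarrow$ with $n$-dualizable objects of $\cC^\downarrow$. By \cite[Theorem 7.6]{JFS} these are the $n$-times left adjunctible morphisms between $n$-dualizable objects. Since $\cC$ has duals, every $1$-morphism qualifies.
\end{proof}

The observation that such a comparison reduces the cobordism hypothesis for domain walls to the ordinary one is Stewart's \cite{Ste}; compare also \cite[\S6.3]{Mas}.

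\section{Boundary conditions for invertible TQFTs}\label{sec.open}

For $k<n$, a boundary condition also takes values on $(n-k)$-manifolds with boundary. We now show that for invertible $Z$ these values depend projectively on the boundary alone. In dimension three, the idea of evaluating an anomalous theory on bounding manifolds goes back to Walker \cite{Wal}; see also \cite{Hai}.

\subsection{The open sector}
We identify $\cB$ with $\Omega\cB^+$ through $g$. By \eqref{eq.fibre}, the fibre of $\cE\to\cA^+$ over $Y$ is $\cE_Y=\cB^+(\emptyset,\iota Y)$.

\begin{lemma}\label{lem.invert}
If $Z$ is invertible, every boundary condition $\widetilde Z$ for $Z$ inverts all cells of positive dimension in every fibre $\cE_Y$.
\end{lemma}

\begin{proof}
We write composition in $\cB^+$ by juxtaposition. For $X\in\cE_Y$ and $b\in\cB$ we have $Xb\simeq X\otimes b$. Hence, naturally in both variables,
\begin{equation}\label{eq.linear}
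\widetilde Z(Xb)\simeq\widetilde Z(X)\otimes Z(b).
\end{equation}
By (C3), $X$ has a right adjoint $X^R$, with unit $\eta_X$ and counit $\epsilon_X$. For $X,X'\in\cE_Y$ put
\[
e_{X,X'}=\epsilon_XX'\colon X(X^RX')\longrightarrow X'.
\]
The cell $e_{X,X}$ has the section $X\eta_X$, which $\widetilde Z$ inverts by \eqref{eq.linear}. So $\widetilde Z(e_{X,X})$ is invertible. The interchange law gives
\[
e_{X',X}\circ\bigl(e_{X,X'}\,(X'^RX)\bigr)\ \simeq\ e_{X,X}\circ\bigl(X\,(X^R\epsilon_{X'}X)\bigr),
\]
and $\widetilde Z$ inverts the right-hand side. The object $Z(X'^RX)$ is invertible. It follows that $\widetilde Z(e_{X,X'})$ has a left inverse and $\widetilde Z(e_{X',X})$ has a right inverse. Exchanging $X$ and $X'$, we see that both are invertible.

By adjunction, $\beta\mapsto e_{X,X'}\circ(X\beta)$ is an equivalence $\cB(\emptyset,X^RX')\to\cE_Y(X,X')$. Its composite with $\widetilde Z$ is
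\[
\beta\longmapsto\widetilde Z(e_{X,X'})\circ\bigl(\widetilde Z(X)\otimes Z(\beta)\bigr).
\]
This takes objects to invertible $1$-cells and inverts all higher cells.
\end{proof}

Put $T=|\cB^+|$, let $T_0$ be the component of $\emptyset$, and put $G=\Omega T$. Applying $|-|$ to all morphism categories of $\cB^+$ gives an $(\infty,1)$-category. By (C3) each of its arrows has an adjoint and is therefore invertible, so this category is $T$. Hence
\begin{equation}\label{eq.paths}
|\cB^+(\emptyset,\iota Y)|\simeq T(\emptyset,\iota Y),\qquad |\cB|\simeq G .
\end{equation}
In particular, the preimage $\cA^+_0\subset\cA^+$ of $T_0$ is the full subcategory on the closed $(n-k-1)$-manifolds which bound a $\theta$-manifold. The functor $\cB^+\to T$ induces a monoidal functor
\[
\lambda\colon\cE\longrightarrow\widetilde\cE:=\cA^+\times_T T_{\emptyset/}\simeq\cA^+_0\times_{T_0}* .
\]

\begin{lemma}\label{lem.local}
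The functor $\lambda$ is the localisation of $\cE$ at the cells of the fibres $\cE_Y$.
\end{lemma}

\begin{proof}
Using Theorem \ref{thm.yoneda}(1), form the pushout $\cE'$ of
\[
\coprod_Y|\cE_Y|\times\cA^+_{Y\lx}\longleftarrow\coprod_Y\cE_Y\times\cA^+_{Y\lx}\longrightarrow\cE
\]
in fibrations over $\cA^+$. A cell of a functor category is invertible if it is so objectwise. Hence the left-hand map is the localisation at the cells $(c,f)$, with $c$ a cell of $\cE_Y$ and $f$ an object of the slice. These cells map into fibres of $\cE$, and every cell of a fibre arises, with $f=\id$.

By Theorem \ref{thm.yoneda}(3) the pushout is computed on total categories, so $\cE'$ is the localisation in the statement. It is also computed on fibres, so by the same reasoning $\cE'_Y=|\cE_Y|$. The fibres of $\widetilde\cE$ are groupoids, so $\lambda$ factors through $\cE'$, and all cells of $\widetilde\cE$ are marked. The resulting map of fibrations $\cE'\to\widetilde\cE$ is an equivalence on fibres by \eqref{eq.paths}, and hence an equivalence.
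\end{proof}

Taking the fibre over the base point is an equivalence
\begin{equation}\label{eq.descent}
\{\text{monoidal categories over }T_0\}\ \xrightarrow{\ \simeq\ }\ \{\text{monoidal categories under }G\}.
\end{equation}
Indeed, its left adjoint is the pushout $\cC\mapsto\cC\amalg_G*$. This is computed by the bar construction, so it is the homotopy quotient $\cC_{hG}$. The unit and counit are equivalences because categories over $T_0$ are the same as categories with a $G$-action.

By \eqref{eq.paths}, an invertible TQFT $Z$ is a monoidal functor $G\to\cC$. It therefore determines a bundle $\cC_{hG}\to T_0$ with fibre $\cC$.

\begin{definition}
Let $\cA'\subset\cA^+_0$ be a full monoidal subcategory. A \emph{projective TQFT on $\cA'$ with anomaly $Z$} is a monoidal lift of $\cA'\to T_0$ to $\cC_{hG}$.
\end{definition}

This is the notion of projective theory in \cite{Fr,VD}, since $\cC_{hG}$ is pulled back from the quotient of $\cC$ by its Picard groupoid. If $Z=\one$, a projective theory is simply a monoidal functor $\cA'\to\cC$. We can now classify boundary conditions.

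\begin{theorem}\label{thm.open}
Let $0\leq k\leq n$, and let $Z\colon\Cob_{k+1}(n+1)\to\cC$ be invertible. There is an equivalence of spaces
\[
\{\text{boundary conditions for }Z\}\ \simeq\ \{\text{projective TQFTs on }\cA^+_0\text{ with anomaly }Z\},
\]
where $\cA_0^+\subset\Cob_{k+1}(n)$ consists of the manifolds that bound. Likewise, anomalous TQFTs with anomaly $Z\iota$ are equivalent to projective TQFTs on the full subcategory on $\emptyset$. Under these equivalences, passing from a boundary condition to its anomalous TQFT is restriction.

Consequently, an anomalous TQFT comes from a boundary condition if and only if it extends to $\cA^+_0$, and the boundary conditions inducing it are its extensions.
\end{theorem}

\begin{proof}
By cartesian closedness, finite products of localisations are localisations. So Lemma \ref{lem.local} identifies monoidal functors out of $\widetilde\cE$ with the monoidal functors out of $\cE$ which invert the cells of all fibres. By Lemma \ref{lem.invert}, boundary conditions for $Z$ are then the monoidal functors $\widetilde\cE\to\cC$ under $G$. By \eqref{eq.descent} these are the monoidal functors $\cA^+_0\to\cC_{hG}$ over $T_0$.

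The same argument applies with $\rB\Omega\cA^+$ in place of $\cA^+_0$, compatibly with restriction. It identifies projective theories on $\rB\Omega\cA^+$ with closed sector boundary conditions. These are the anomalous TQFTs by Theorem \ref{thm.closed}.
\end{proof}

\subsection{The role of full extension}
For $k=n$ the only object of $\cA^+_0$ is $\emptyset$, and there is nothing to extend. In every other case there is an obstruction.

\begin{proposition}\label{prop.sharp}
For every $0\leq k<n$ there is a target $\cC$ and an anomalous TQFT with trivial anomaly which comes from no boundary condition for $Z=\one$.
\end{proposition}

\begin{proof}
Take $\cC=\rB\Omega\cA^+$, and the anomalous theory corresponding to its identity functor. By Theorem \ref{thm.open}, a boundary condition would give a monoidal retraction $F\colon\cA^+_0\to\rB\Omega\cA^+$. Let $Y=S^{n-k-1}$, with the structure bounding a disc. Its categorical dimension in $\cA^+_0$ has underlying manifold $Y\times S^1$. As $F(Y)$ is the unit object, this manifold would be equivalent to $\emptyset$ in $\Omega\cA^+$.

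However, a non-empty cell is never equivalent to an empty one. For top-dimensional cells, equivalence means diffeomorphism. In lower dimension, compose such an equivalence with its inverse. The result is a non-empty cell of the next dimension which is equivalent to an empty identity, and we conclude by descending induction.
\end{proof}

\begin{example}
Existence and uniqueness both fail already for vector spaces. Take oriented manifolds, $k=0$, $n\geq1$, $Z=\one$ and $\cC=\mathrm{Vect}_\K$, with $\K$ of characteristic zero. An anomalous TQFT is a multiplicative $\K$-valued invariant of closed $n$-manifolds. By Theorem \ref{thm.open} it comes from a boundary condition exactly when it is the partition function of an Atiyah TQFT defined on bounding $(n-1)$-manifolds. The invariant $M\mapsto2^{-|\pi_0M|}$ is not of this form, since its value on $S^{n-1}\times S^1$ is not an integer.

For $n=2$, boundary conditions are commutative Frobenius algebras. Equip $\K[x]/(x^4)$ and $\K[x,y]/(x^2,y^2)$ with the traces given by the coefficients of $x^3$ and of $xy$. Both assign $4$ to the torus and $0$ to every other connected closed surface. So two inequivalent boundary conditions can have the same anomalous TQFT.
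\end{example}

\begin{example}
Take oriented manifolds, $n=3$ and $k\in\{0,1\}$. All closed surfaces and $1$-manifolds bound, so $\cA^+_0=\Cob_{k+1}(3)$. For $k=0$, the boundary conditions for an invertible $4$-dimensional Atiyah TQFT are thus precisely the projective $3$-dimensional Atiyah TQFTs with that anomaly. For $k=1$ the same holds for once-extended theories. In particular, a boundary condition for a non-extended invertible theory already carries projective representations of the mapping class groups of all closed oriented surfaces.
\end{example}

\subsection{Outlook}
Three questions remain open here. For non-invertible $Z$, Theorem \ref{thm.fibre} describes the open sector of the cobordism category, but we do not express its boundary conditions as relative theories. For $0<k<n$ and a fixed target such as $(k+1)\text{-}\mathrm{Vect}$, Theorem \ref{thm.open} reduces the existence of boundary conditions to an extension problem which we have not solved in general. Finally, we have not treated the defects of higher codimension considered in \cite{Ste}. These would require a version of Section \ref{sec.collars} for stratified manifolds.

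\end{document}
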